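# The instanton gas of the $\mathbb{CP}^{N-1}$ model: thermodynamic limit, area law and large $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sum over all instantons of the two-dimensional $\mathbb{CP}^{N-1}$ model, each weighted by its exact functional determinant with the zero modes omitted. The weight has been known since 1979, but the resulting gas has been solved only for $N=2$. For every $N\ge3$ we prove that the sum converges, that the thermodynamic limit exists, and that Wilson loops of fractional charge obey an area law. We also prove that the instanton density has an explicit non-zero limit as $N\to\infty$. No cut-off on instanton sizes and no assumption of diluteness is used.

## 1 Introduction

A functional determinant is rarely the end of a semiclassical calculation. Once the zero modes have been removed, one still has to integrate over the collective coordinates which replace them, and to sum over the number of instantons. In quantum mechanics the determinant is given by formulae such as those of Kirsten and McKane [1], and the remaining steps are easy because the instantons are dilute [2]. In an asymptotically free theory these steps are the main difficulty. The integral over the size of one instanton diverges at large sizes [3], so the instantons overlap. One must then use the exact multi-instanton solutions with their exact determinants, and it is not clear that the result is an extensive system at all.

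The purpose of this paper is to settle this question for the $\mathbb{CP}^{N-1}$ model with $N\ge3$. We show that the determinant itself removes the infrared divergence. The gas has a finite pressure and a finite density, independent of the shape of the sphere on which it is defined. We then show that it gives an area law for fractional charges, and that it survives at large $N$.

The multi-instanton determinants were calculated by Fateev, Frolov and Schwarz [4] and by Berg and Lüscher [5]. For $N=2$ they found a Coulomb gas, equivalent to a free massive fermion. For $N\ge3$ they found a non-polynomial many-body interaction of infinite range, and the properties of this gas were left open. At about the same time the $1/N$ expansion of the model was developed [6,7], and Witten [7] argued that instanton effects are exponentially small in $N$. Diakonov and Maul [8] later replaced the exact weight by simpler approximate ones, which they studied numerically and in the Debye–Hückel approximation. They found an extensive gas whose density does not vanish at large $N$.

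Interest in the exact gas has recently revived, because it describes the self-dual version of the model, where the one-loop measure is argued to be exact [9]. Hayashi and Ünsal [10] study this version, including its large $N$ limit, and note a resemblance to a gas of charges $2/N$. So some of our conclusions have been anticipated on physical grounds. To our knowledge, none of the three theorems below has been proved for the exact weight.

Our starting point is to describe an instanton by its poles and residues. In these coordinates the Coulomb interaction from the zero modes cancels against the determinant. What remains is a gas of independent poles with a positive, local interaction energy. The thermodynamic limit is then obtained by screening, an idea familiar from Coulomb systems [11,12], which we implement by discretising Cauchy's integral. We also use a theorem of Beck and Fiala [13] for the area law, and an inequality of Zhang and Donaldson [14,15] at large $N$.

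The paper is arranged as follows. Section 2 defines the gas and gives the measure in terms of poles and residues. Section 3 proves convergence. The thermodynamic limit is established in section 4, the area law in section 5, and the large $N$ limit in section 6. Section 7 contains our conclusions. The evaluation of the determinant, and two facts about sums of poles, are placed in the appendices.

## 2 The instanton measure

Throughout, $N\ge3$ and $d=N-1$. Space-time is the Riemann sphere with a smooth metric $g=e^{\varphi}|dz|^2$, where $z$ is a stereographic coordinate. Its area is $A$, its area element $dA$ and its Gauss curvature $K$. We write $\sigma=d^2z/\pi(1+|z|^2)^2$ for the round area element of total mass one. Integrals with no measure indicated are with respect to $d^2z$.

We give $\mathbb{CP}^{N-1}$ the metric inherited from the unit sphere of $\mathbb C^N$, and take the action $(N/T)\int|df|^2$. The instantons of charge $k$ are the holomorphic maps $f$ of degree $k$. The fluctuation operator $L_f$ is the $\bar\partial$-Laplacian on the pull-back of the tangent bundle, normalised to have leading term $-\nabla^2$. Its zero modes are the tangent vectors to the space of instantons, and their $L^2$ norm defines a volume element $d\mathrm{vol}$ on that space.

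With renormalisation scale $\mu$, each of the $Nk+d$ complex zero modes carries a factor $N\mu^2/\pi T$. The one-loop weight is therefore $\Lambda^{Nk}d\nu_k$, where $\Lambda=\mu T^{-1}e^{-2\pi/T}$ and
$$
d\nu_k=\text{const}\cdot\Big(\frac N\pi\Big)^{Nk}\frac{d\mathrm{vol}(f)}{\det{}'L_f}. \tag{1}
$$
Here $\det'$ is the zeta-function determinant with the zero modes omitted. The constant is independent of $k$ and is fixed so that $\nu_0$ has mass one. We put
$$
Z_k(g)=\int d\nu_k,\qquad \Xi(g,\Lambda)=\sum_{k\ge0}\Lambda^{Nk}Z_k(g). \tag{2}
$$
The instanton gas is the probability measure $P=\Xi^{-1}\sum_k\Lambda^{Nk}\nu_k$, with expectation $\langle\cdot\rangle$. It is invariant under $U(N)$.

In an affine chart $\mathbb C^d$ of the target, almost every instanton has the form
$$
f(z)=b+\sum_{i=1}^k\frac{c_i}{z-x_i},\qquad x_i\in\mathbb C,\quad b,c_i\in\mathbb C^d .
$$
With $F=(1,f)$ we define
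$$
u=\log(1+|f|^2),\qquad q=\frac{|F\wedge F'|^2}{\pi|F|^4},\qquad U(f)=\int uq\ \ge0 .
$$
The function $q$ is the topological charge density, so $\int q=k$. It is shown in Appendix A that
$$
d\nu_k=\frac{d!}{\pi^d}\,\frac1{k!}\,e^{-W(f)}\,d^{2d}b\prod_{i=1}^k e^{N\varphi(x_i)/2}\,d^2x_i\,\lambda(dc_i), \tag{3}
$$
where
$$
W(f)=\frac N2U(f)+\frac N{4\pi}\int uK\,dA,\qquad \lambda(dc)=e^{-1}(2N)^N|c|^{-N}d^{2d}c .
$$
It is also shown there that replacing $g$ by $e^{\xi}g$ has the effect
$$
d\nu_k\ \longmapsto\ \exp\Big(\frac N2\int\xi q\Big)\,d\nu_k . \tag{4}
$$
Taking $\xi$ constant, we see that dilating the sphere is the same as increasing $\Lambda$. The thermodynamic limit is therefore the limit $\Lambda\to\infty$ at fixed $g$.

As an example, take the single pole $f=c/(z-x)$, and denote its $u$ and $q$ by $u_*$ and $q_*$. Direct integration gives
$$
\int_{u_*>t}q_*=e^{-t}\qquad(t\ge0), \tag{5}
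$$
so $U=1$. The size of this instanton is $|c|$, and $\lambda$ is the familiar size distribution $|c|^{N-3}d|c|$. It is integrable at zero because $N\ge3$, and it diverges at infinity.

We shall need three elementary facts. First, $\nabla^2u=4\pi(q-\sum_i\delta_{x_i})$, so for a test function $\chi$
$$
\int\chi q=\sum_i\chi(x_i)+\frac1{4\pi}\int u\nabla^2\chi . \tag{6}
$$

Second, adding a holomorphic function $w$ to $f$ multiplies $F$ by a matrix which, like its inverse, has norm at most $1+|w|$. Hence
$$
|u_{f+w}-u_f|\le2\log(1+|w|),\qquad \sqrt{q_{f+w}}\le(1+|w|)^4\big(\sqrt{q_f}+|w'|e^{-u_f/2}\big). \tag{7}
$$
These bounds hold uniformly up to the poles of $f$, however small the residues are. If $|w|,|w'|\le\delta\le1$ they give
$$
u_{f+w}q_{f+w}\le u_fq_f+C\delta\,(1+q_f+u_fq_f). \tag{8}
$$

Third, suppose that $|b|$, the residues and the number of poles are bounded by a fixed power of $k$. Then, by Jensen's inequality,
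$$
\int u\,d\varpi\le C\log k \tag{9}
$$
for any probability measure $\varpi$ whose density is bounded by a fixed power of $k$. In particular the curvature term in $W$ is then $O(\log k)$.

## 3 Convergence of the sum over instantons

The large residues in (3) are controlled by symmetry. Fix an instanton with $k\ge1$ and apply a random element of $U(N)$ to it. We denote the average by a bar. The density $q$ does not change.

At any given point, $e^{-u}$ becomes the squared modulus of one component of a random unit vector. So $u>t$ has probability at most $de^{-t}$. This applies in particular to $u(\infty)=\log(1+|b|^2)$, and it gives $\overline U\le dk$.

Next write the instanton as a vector $p=(p_0,\dots,p_d)$ of polynomials. The poles are the zeros of $p_0$, and $|c_i|^2=|p(x_i)|^2/|p_0'(x_i)|^2$. The random number $p_0(x)$ has density $d/\pi|p(x)|^2$ at the origin. In the Kac–Rice formula for a sum over zeros, the Jacobian $|p_0'|^2$ cancels the denominator of $|c_i|^2$. This leaves the sum rule
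$$
\overline{\sum_i e^{\varphi(x_i)}|c_i|^2}=\frac{d}{\pi}\,A . \tag{10}
$$

Now take the round metric of area one, for which $W\ge0$, and put $\tilde c_i=e^{\varphi(x_i)/2}c_i$. The measure of one pole in (3) is then $\sigma(dx)\lambda(d\tilde c)$. On at least half of every $U(N)$ orbit we have $1+|b|^2\le4d$ and $\sum|\tilde c_i|^2\le4d/\pi$. Therefore
$$
Z_k\le\frac C{k!}\,e^{4dk/\pi}\Big(\int e^{-k|c|^2}\lambda(dc)\Big)^k\le\Big(\frac Ck\Big)^{Nk/2}. \tag{11}
$$
By (4) the same bound holds for every metric, with a different $C$. So each $Z_k$ is finite and $\Xi$ is an entire function of $\Lambda$.

## 4 The thermodynamic limit

The main purpose of this section is to prove the following result.

**Theorem 1.** *For each $N\ge3$ there is a number $0<\rho_N<\infty$ such that, for every metric $g$,*
$$
Z_k(g)=\Big(\frac{e\rho_NA}{k}\Big)^{Nk/2}e^{o(k)},\qquad \lim_{\Lambda\to\infty}\frac{\log\Xi(g,\Lambda)}{A\Lambda^2}=\frac N2\rho_N . \tag{12}
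$$
*Moreover, for every smooth real function $\xi$ on the sphere,*
$$
\lim_{\Lambda\to\infty}\Lambda^{-2}\log\Big\langle\exp\int\xi q\Big\rangle=\frac N2\rho_N\int\big(e^{2\xi/N}-1\big)\,dA . \tag{13}
$$

The idea is to cut an instanton of charge $k$ into pieces, screen each piece, and build an instanton of much larger charge from screened pieces. In this section $k$ is large, $M=\lfloor k^{1/8}\rfloor$, and constants depend only on $N$ and the metrics.

Let $Q$ be the open unit square. By a *cluster* we mean a function $f=\sum_{i=1}^nc_i/(z-x_i)$ such that
$$
x_i\in Q,\qquad |c_i|\le k^6,\qquad U(f)\le k^3,\qquad |f|+|f'|\le k^{-30}\ \text{ outside }Q .
$$
Define
$$
Y_n=\frac1{n!}\int_{\rm clusters}e^{-NU/2}\prod_{i=1}^n d^2x_i\,\lambda(dc_i),\qquad y=\max_{1\le n\le2k}n\,Y_n^{2/Nn}. \tag{14}
$$
A single pole near the centre of $Q$ with $|c|\le k^{-31}$ is a cluster, so $Y_1\ge k^{-C}$. Since $U\ge0$, it follows that $k^{-C}\le y\le k^C$.

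Multiplying all $x_i$ and $c_i$ by $t$ leaves $U$ unchanged, and multiplies $d^2x\,\lambda(dc)$ by $t^N$. Clusters can therefore be moved to squares of any size.

### Cutting

Divide $[-M,M]^2$ into $4M^4$ cells of side $1/M$. When working in one cell we rescale it to $Q$, and write $Q_t$ for the set of its points at distance at least $t/M$ from its boundary. Call an instanton of charge $k$ *regular* if:

(i) $|b|\le k$, all $|x_i|\le k$, $U\le k^2$ and $\sum e^{\varphi(x_i)}|c_i|^2\le k$;

(ii) in each rescaled cell, no pole lies within $k^{-2}$ of $\partial Q_4$;

(iii) at most $Ck/M$ poles lie outside the union of the squares $Q_5$.

The conditions on $b$, $U$ and the $c_i$ fail with probability $O(1/k)$ under $\nu_k/Z_k$, by section 3. For the others, rotate the stereographic coordinate at random. The expected number of poles in a set is then $k$ times its $\sigma$-measure. The sets excluded in (i) and (ii) have measure $O(k^{-2})$, and the set in (iii) has measure $O(1/M)$. So we can fix a coordinate in which regular instantons contribute at least half of $Z_k$. In every such coordinate $\nabla\varphi$ is bounded and $e^{\varphi}$ is comparable with $(1+|z|^2)^{-2}$, with uniform constants.

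Take a regular $f$ and one cell, and let $r$ be the number of poles in $Q\setminus Q_5$. In the rescaled coordinate all residues are at most $k^3$. Write $f=f_0+h$, where $f_0$ is the sum of the principal parts at the poles in $Q_2$. Then $|f_0|\le k^5$ on $\partial Q_1$ and $|h|\le k^5$ on $\partial Q_3$. Put
$$
G(z)=\frac1{2\pi i}\oint_{\partial Q_3}\frac{h(\zeta)\,d\zeta}{\zeta-z}+\frac1{2\pi i}\oint_{\partial Q_1}\frac{f_0(\zeta)\,d\zeta}{\zeta-z}. \tag{15}
$$
By Cauchy's formula, $f_0+G$ equals $f$ on $Q_4$ and vanishes outside $Q$.

In Appendix B we approximate $G$ and $G'$ on these two regions, to accuracy $k^{-40}$, by a sum $R$ of $m$ simple poles. Here $m$ depends only on $k$, and $M\log k\le m\le CM\log k$. The poles of $R$ lie within $1/4M$ of the contours and have residues at most $k^5$.

Call the poles of $f_0+R$ in $Q_4$ *inner*, and the others *outer*. There are at most $r+m$ outer poles. Displace the position and the residue of each outer pole by at most $k^{-50}$. On $Q_4$ and outside $Q$, this changes the function and its derivative by $O(k^{-38})$. For at least half of the choices of positions, the outer poles are $k^{-52}$ apart from each other. These choices form a set of measure at least $k^{-C(r+m)}$. We claim that each resulting function $\tilde f$ satisfies
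$$
U(\tilde f)\le\int_{Q_4}u_fq_f+C(r+m)\log k . \tag{16}
$$

On $Q_4$ the energy increases by at most $1$, by (8). Outside $Q_4$ we treat moderate and large values of $\tilde u=u_{\tilde f}$ separately.

Apply (6) with $\chi=1$ outside $Q_4$, $\chi=0$ on $Q_5$ and $|\nabla^2\chi|\le CM^2$. By (9), the charge of $\tilde f$ outside $Q_4$ is at most $r+m+CM\log k$. So for any fixed $C_1$, the set where $\tilde u\le C_1\log k$ contributes $O((r+m)\log k)$.

If $C_1$ is large, each remaining point outside $Q_4$ lies within $k^{-53}$ of an outer pole. There $\tilde f=c/(z-x)+w$ with $|w|+|w'|\le k^C$, where $C$ does not depend on $C_1$. By (7),
$$
\tilde u\tilde q\le k^C(1+u_*)(q_*+e^{-u_*}),\qquad u_*\ge(C_1-C)\log k .
$$
By (5) these points contribute at most $1$ in total when $C_1$ is large. This proves (16). It also shows that $\tilde f$ is a cluster, with at most $2k$ poles.

We can now estimate $Z_k$. For each cell $j$, fix the number $k_j$ of inner poles, the number $r_j$, and the number $n_j$ of poles in the cluster just constructed. There are $k^{O(M^4)}$ possibilities, and
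$$
\sum_j(r_j+m)\le Ck/M,\qquad \sum_jn_j=k+O(k/M).
$$
Let $\Psi_j$ be the integral of $e^{-NU/2}$ over all ways of completing the inner poles of cell $j$ to a cluster with $n_j$ poles. It depends only on these inner poles. Its integral over them, divided by $k_j!$, is at most $(2k)^{r_j+m}Y_{n_j}$. Since $uq\ge0$, (9) and (16) give
$$
e^{-W(f)}\le k^{Ck/M}\prod_j\Psi_j .
$$
By (i), integration over $b$, or over one pole of $f$ which is not inner, gives a factor of at most $k^C$. By (iii) there are $O(k/M)$ such poles.

Let $A_j$ be $M^{-2}$ times the maximum of $e^\varphi$ on cell $j$. Then $k^{-1}\le A_j\le1$ and $\sum A_j\le A(1+C/M)$. We obtain
$$
Z_k(g)\le k^{Ck/M}\max\prod_j\Big(\frac{A_jy}{n_j}\Big)^{Nn_j/2}\le k^{Ck/M}\Big(\frac{Ay}k\Big)^{Nk/2}. \tag{17}
$$
The last step uses the inequality $\prod(A_j/n_j)^{n_j}\le(\sum A_j/\sum n_j)^{\sum n_j}$.

### Pasting

Let $g'=e^{\varphi'}|dz|^2$ be a second metric, of area $A'$, and let $k^3\le k'\le k^9$. Let $n$ attain the maximum in (14). Write $k'=Jn+r$ with $0\le r<n$, and put $a=(1-C_2/M)A'n/k'$.

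Fill each cell of the same grid with disjoint squares of side $t$, where $t^2\min e^{\varphi'}=a$ and the minimum is taken over the cell. Since $t\le CM^2/k$, only a fraction $O(1/M)$ of the area is wasted. There are thus at least $(1-C/M)A'/a$ squares, and this exceeds $J+r$ if $C_2$ is large.

Place clusters with $n$ poles in $J$ of the squares, and clusters with one pole in $r$ others. Let $f$ be their sum plus a constant $b$ with $|b|\le k^{-20}$.

The sides of any two squares have ratio at most $k$. So in each occupied square, after rescaling, $f$ differs from the cluster placed there by a function $w$ with $|w|+|w'|\le Ck^{-20}$. Outside the occupied squares, $|f|\le Ck^{-20}$. By (8), $U(f)$ exceeds the sum of the energies of the clusters by at most $1$. Using (9) for the curvature term, we find
$$
Z_{k'}(g')\ge k^{-C}a^{Nk'/2}Y_n^JY_1^r\ge k^{-Ck}\Big(\frac{(1-C_2/M)A'y}{k'}\Big)^{Nk'/2}. \tag{18}
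$$

### The limit

Define $a_k(g)$ by $Z_k(g)=(Ae^{a_k(g)}/k)^{Nk/2}$. Eliminating $y$ between (17) and (18) gives, for all large $k$,
$$
a_{k'}(g')\ge a_k(g)-k^{-1/9}\qquad(k^3\le k'\le k^9).
$$
Iterating along $k,k^3,k^9,\dots$ gives $a_{k'}(g')\ge a_k(g)-2k^{-1/9}$ for every $k'\ge k^3$. Hence
$$
\liminf_k a_k(g')\ge\limsup_k a_k(g),\qquad \liminf_k a_k(g')>-\infty,
$$
for any two metrics. Together with (11), this shows that $a_k(g)$ has a finite limit independent of $g$. We call the limit $\log(e\rho_N)$.

This is the first formula in (12). The second follows by taking the largest terms in (2), which have $k\sim\rho_NA\Lambda^2$. By (4), the expectation in (13) equals $\Xi(e^{2\xi/N}g,\Lambda)/\Xi(g,\Lambda)$. Theorem 1 is proved.

By Chebyshev's inequality, (13) implies that $\Lambda^{-2}\int\xi q$ tends in probability to $\rho_N\int\xi\,dA$. Thus $\rho_N\Lambda^2$ is the instanton density, and the pressure is $N/2$ times the density. The right-hand side of (13) is the generating function of an ideal gas of particles of charge $2/N$.

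## 5 The area law

The field strength of the composite $U(1)$ gauge field of the model is $2\pi q$. So the Wilson loop of charge $\theta/2\pi$ around a region $D$ is $e^{i\theta q(D)}$, where $q(D)=\int_Dq$. Formula (13) says nothing about this oscillating quantity. We write $|D|$ for the area of $D$.

**Theorem 2.** *For every real $\theta\notin2\pi\mathbb Z$ there is $\tau=\tau(N,g,\theta)>0$ such that, for every non-empty open set $D$,*
$$
\limsup_{\Lambda\to\infty}\Lambda^{-2}\log\big|\langle e^{i\theta q(D)}\rangle\big|\le-\tau|D| . \tag{19}
$$

When $D$ is the whole sphere, this says that a vacuum angle $\theta$ raises the energy density by a positive amount.

To prove (19) we find many places where a small instanton can be switched on or off almost independently. The field of one pole decays too slowly for this, so we compensate it by adjusting the residues of two neighbouring poles.

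### Marked cells

Choose the coordinate so that $|z|<1$ contains at least half of $D$. Fix a compact polygonal set $S\subset D\cap\{|z|<1\}$ of area at least $|D|/3$, and a compact neighbourhood $S^+\subset D$ of $S$.

For a small constant $\delta$, rescale $z$ by the factor $\Lambda/\delta$. In this section a *cell* is a unit square of the integer lattice which lies in $S$. The number $V$ of cells is comparable with $|D|\Lambda^2/\delta^2$. On $S$, the activity $\Lambda^Ne^{N\varphi/2}$ of a pole is now comparable with $\delta^N$. Also $|K|e^\varphi\le1$ everywhere when $\Lambda$ is large. Constants below do not depend on $D$, on $\Lambda$ or, unless indicated, on the parameters $\epsilon$ and $L$.

Let $z_j$ be the centre of cell $j$, and let $B_j$ be the disc of radius $1/4$ about it. Choose smooth weights $\chi_j$ which are comparable with $(1+|z-z_j|)^{-3}$, are constant on every $B_i$, and have first and second derivatives bounded by $C\chi_j$. Put $m_j=\int\chi_jq$. Let $h_j$ be $f$ minus its principal parts in cell $j$. We call the cell *$t$-tame* if
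$$
m_j\le t,\qquad |h_j(z)|\le t\quad\text{for }|z-z_j|\le1/3 .
$$

Given a small $\epsilon$, we call the cell *marked* if the principal parts of $f$ in it add up to
$$
\frac{c_1}{z-x_1}+\frac{c_2}{z-x_2}+w_j(z),\qquad w_j(z)=\frac{c\,(x-x_1)(x-x_2)}{(z-x)(z-x_1)(z-x_2)}, \tag{20}
$$
with the following restrictions. The points $x_1,x,x_2$ lie within $1/100$ of $z_j-\frac1{10}$, $z_j$, $z_j+\frac1{10}$ respectively. All components of $c_1$ and $c_2$ have modulus in $[\epsilon,2\epsilon]$, and $|c|\le\epsilon/2$.

A marked cell is *off* if $c=0$ and *on* otherwise. Switching it on creates a pole at $x$ with residue $c$, and shifts the other two residues by at most $\epsilon/3$. The change of variables from the three residues to $(c_1,c_2,c)$ has unit Jacobian. Outside $B_j$ we have
$$
|w_j|+|w_j'|\le C\epsilon\chi_j . \tag{21}
$$

We shall modify $f$ in two ways: by switching marked cells, and by inserting marked pairs of poles into empty cells. In both cases the change in $f$ will be $O(\epsilon)$ outside the discs $B_i$ concerned. By the maximum principle, $h_j$ then changes by $O(\epsilon)$. By (6), $m_j$ changes by a bounded amount, because $\nabla^2\chi_j=0$ on the discs. So there is a constant $C_0$ such that, for small $\epsilon$, either modification or its inverse turns $t$-tame cells into $(t+C_0)$-tame cells.

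We also need the change of energy. Suppose that $\tilde f$ has poles at all the poles of $f$, and at some new points. Put $v=\tilde u-u$, which is smooth at the old poles. Green's identity $\int u\nabla^2v=\int v\nabla^2u$ gives
$$
U(\tilde f)-U(f)=\int v\,(\tilde q+q)+\sum_{\rm new}u(x)-\sum_{\rm old}v(x). \tag{22}
$$

### Marked cells are abundant

**Lemma.** *Given $H,\beta>0$, there are $\delta,t,\epsilon_0>0$ with the following property. For each $\epsilon<\epsilon_0$ there is $\gamma>0$ such that, for large $\Lambda$, the event*

*"$|f|\le H$ on a fraction at least $\beta$ of $S$, and fewer than $\gamma V$ cells are marked and $t$-tame"*

*has probability at most $e^{-\gamma V}$.*

To prove this, note first that by (13) we may assume $k\le C\Lambda^2$ and $q(S^+)\le C|D|\Lambda^2\le C\delta^2V$. The exceptions have probability at most $2e^{-|D|\Lambda^2}$. Let $L$ be a large integer, to be chosen last, and put
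$$
m_j'=\int_{|z-z_j|\le6L}\frac{q}{(1+|z-z_j|)^2}.
$$
Then $\sum m_j\le C\delta^2V+o(V)$ and $\sum m_j'\le C\delta^2V\log L$.

Call a cell *free* if $m_j\le\delta$, $m'_j\le\log L$, and $|f|\le H$ somewhere in it. If $\delta$ is small, an instanton in our event has at least $\beta V/2$ free cells. The mean value inequality for holomorphic curves [16, Lemma 4.3.1] states that, if the charge in a unit disc is small enough, then $q$ at the centre is at most a constant times that charge. For small $\delta$ it follows that $q\le1$ and $|f|\le H+1$ throughout a free cell.

Group the lattice squares into blocks of side $L$. At least $n=\lfloor\beta V/5L^2\rfloor$ blocks contain $\beta L^2/4$ or more free cells. Select $n$ such blocks by some fixed rule. In each, choose any free cell and insert two poles so as to make it marked and off. Let $w$ be the sum of the inserted poles. We keep only the insertions for which
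$$
|w(z)|\le\sum_{|z-x_i|\le5L}\frac{C\epsilon}{|z-x_i|}+\frac{C\epsilon}{L}\Big(1+\frac{{\rm dist}(z,S)}L\Big)^{-1/2}, \tag{23}
$$
where the sum is over inserted poles. By Appendix B, (23) can always be achieved by changing the signs of some residues. So the insertions kept form a fraction at least $4^{-n}$ of all insertions, and their total activity is at least $(c(\epsilon)L^2)^n$. This set of insertions is symmetric under $w\to-w$.

We apply (22) to $f\pm w$, and write $v_\pm$ and $q_\pm$ for the corresponding functions. By (5) and (7), the chosen discs $B_j$ and the new poles contribute at most $Cn$. At the old poles $v_\pm=0$. Outside the chosen discs $|w|\le C\epsilon$, and the parallelogram law and (7) give
$$
v_++v_-\le2|w|^2,\qquad |v_\pm|\,|q_\pm-q|\le C\big(|w|^2q+|w'|^2\big).
$$
By (23) and the bounds on $m_j'$, $q(S^+)$ and $k$, the integral of $|w|^2q$ over this region is at most $Cn+C\epsilon^2n\log L$.

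The integral of $|w'|^2$ over the same region is at most $Cn$. Indeed, there $w'$ is the convolution of $-z^{-2}$ with the function obtained by spreading each residue uniformly over a disc of radius $1/100$. This convolution is the Beurling transform, up to a constant, and is bounded on $L^2$.

The curvature term changes by $O(n)$. Altogether,
$$
W(f+w)+W(f-w)-2W(f)\le Cn+C\epsilon^2n\log L .
$$
By convexity of the exponential, the instantons obtained from $f$ therefore have total weight at least $(c(\epsilon)L)^n$ times that of $f$, provided $\epsilon$ is small.

Now put $t=H+1+2C_0$, and suppose that $f$ has fewer than $n$ marked $t$-tame cells. In $f+w$ the chosen cells are marked and $(t-C_0)$-tame. Every other such cell was already marked and $t$-tame in $f$. So $f+w$ has fewer than $2n$ such cells, and it arises from at most $4^n$ instantons $f$.

The probability of the set of these $f$ is therefore at most $(4/c(\epsilon)L)^n$. Choosing $L$ large, and then $\gamma$ small, proves the Lemma.

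The condition involving $H$ and $\beta$ can be removed by using the Lemma twice. At each point, $|f|\le\sqrt N$ in at least one of the $N$ standard affine charts. So in some chart this holds on a fraction $1/N$ of $S$. By symmetry the Lemma is valid in every chart. Hence, with some fixed $\epsilon$ and apart from probability $Ne^{-\gamma V}$, some chart has $\gamma V$ marked $t$-tame cells.

In each such cell consider the annulus
$$
\frac{\epsilon}{8(t+2)}\le|z-x_1|\le\frac{\epsilon}{2(t+2)} .
$$
On it, every component of $f$ has modulus between $1$ and a constant. All $N$ homogeneous coordinates are then comparable. So in the original chart, $|f|\le H'$ on a fraction $\beta'$ of $S$, where $H'$ and $\beta'$ depend only on $N$ and $g$.

We now apply the Lemma with $H'$ and $\beta'$. This fixes $\delta$ and $t$. For every small $\epsilon$ it gives $\gamma(\epsilon)>0$ such that
$$
P(\text{fewer than }\gamma V\text{ cells are marked and }t\text{-tame})\le e^{-\gamma V}. \tag{24}
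$$

### Summing over the switches

Let $f^\circ$ be $f$ with all marked cells switched off. Let $\mathcal T$ be the set of marked cells which are $(t+C_0)$-tame for $f^\circ$. By (24), $|\mathcal T|\ge\gamma V$ apart from probability $e^{-\gamma V}$.

We condition on $f^\circ$ and on the states of the marked cells outside $\mathcal T$. Then
$$
f=f_0+\sum_{j\in\mathcal T}w_j,
$$
where $f_0$ is fixed and the cells of $\mathcal T$ are $(t+2C_0)$-tame for $f_0$. Put $n_j=1$ if cell $j$ is on, and $n_j=0$ otherwise. Since the total charge is the number of poles,
$$
q(D)=q_0(D)+\sum_jn_j-\int_{D^c}(q-q_0).
$$

Apply (22) to $f$ and $f_0$, with $v=u-u_0$. The two sums in (22) consist of bounded terms, each depending on one cell. The same is true of the changes in the factors $|c|^{-N}$ in $\lambda$. The cells are coupled only through the exponent
$$
\int\Big[\frac N2v\,(q+q_0)+\frac N{4\pi}vKe^{\varphi}+i\theta\,1_{D^c}\,(q-q_0)\Big]. \tag{25}
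$$

We expand this in the $w_j$. Consider $u_{f+w}-u_f$ and $q_{f+w}$ at one point, as functions of the real and imaginary parts of $w$ and $w'$. The matrix representation used for (7) shows that they extend analytically to a complex ball of fixed radius. There they are bounded by $C$ and $C(1+q_f)$ respectively. Cauchy's estimates then bound their Taylor coefficients.

Outside the discs $B_j$, $j\in\mathcal T$, we expand about $f_0$. By (21), the term containing $w_{i_1},\dots,w_{i_p}$ is bounded by
$$
(C\epsilon)^p\chi_{i_1}\cdots\chi_{i_p}\,(1+q_0).
$$

Inside $B_j$ we expand about $f_j=f_0+w_j$, in the other $w_i$. The same bound holds, with $1+q_0$ replaced by $(1+|u_j-u_0|)(1+q_j+q_0)$. This function has a bounded integral over $B_j$, by tameness, (5) and (7). To see this, note that $|u_j-u_0|\le C$ near $x_1$ and $x_2$, while $u_0$ and $q_0$ are bounded near $x$. The term of order zero in $B_j$ is real and bounded, and depends only on cell $j$.

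We absorb all the bounded single-cell terms just listed into a product probability measure, with expectation $\mathbb E_0$. Under it, the probability $p_j$ that cell $j$ is on is comparable with $\epsilon^{N-2}$. In particular $p_j\le1/4$ for small $\epsilon$.

The terms of (25) of order $p\ge1$ form a sum $\sum_\alpha J_\alpha$. Each $J_\alpha$ depends on a set $X_\alpha$ of at most $p+1$ cells, and vanishes unless the cell $i(\alpha)=i_1$ is on. Since $\sum_i\chi_i\le C$ and $\int\chi_i(1+q_0)\le C$ for $i\in\mathcal T$, we have
$$
\sum_{\alpha:\ i(\alpha)=i}2^{|X_\alpha|}\sup|J_\alpha|\le C\epsilon . \tag{26}
$$

Put $\eta_j=|1-p_j+p_je^{i\theta}|$, so that
$$
\tfrac12\le\eta_j\le\exp\big(-\tfrac34p_j(1-\cos\theta)\big).
$$
Expand $\exp(-\sum J_\alpha)$ in its power series. In each term, a cell belonging to none of the sets $X_\alpha$ which occur contributes a factor of modulus $\eta_j$. For every other cell we insert the factor $2\eta_j\ge1$. Resumming and using (26) gives
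$$
\Big|\mathbb E_0\,e^{i\theta\sum n_j-\sum J_\alpha}\Big|\le\Big(\prod_j\eta_j\Big)\,\mathbb E_0\,e^{C\epsilon\sum n_j}\le\Big(\prod_j\eta_j\Big)e^{C\epsilon\sum p_j}.
$$
The normalising factor is $\mathbb E_0\exp(-\sum{\rm Re}\,J_\alpha)$. By Jensen's inequality it is at least $\exp(-C\epsilon\sum p_j)$.

The conditional expectation of $e^{i\theta q(D)}$ therefore has modulus at most
$$
\exp\Big(-\big[\tfrac34(1-\cos\theta)-C\epsilon\big]\sum_{j\in\mathcal T}p_j\Big).
$$
Choose $\epsilon$ so that the square bracket is positive. Together with (24), this proves Theorem 2.

## 6 The limit of large $N$

For finite $N$ we have no closed formula for $\rho_N$. Its limit can, however, be found exactly, with the thermodynamic limit taken first.

**Theorem 3.** *There is an absolute constant $C$ such that, for all $N\ge3$,*
$$
e^{-1}\le\Big(\frac{\rho_N}{2e}\Big)^{N/2}\le CN^3 . \tag{27}
$$
*In particular, $\rho_N=2e+O(N^{-1}\log N)$.*

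So the pressure is asymptotic to $eN\Lambda^2$. The topological susceptibility, defined by the quadratic term of (13), is $2\rho_N\Lambda^2/N\sim4e\Lambda^2/N$. These are the powers of $N$ found in the $1/N$ expansion [6,7]. There is no exponential suppression.

We use the round metric of area one, and put $\kappa=k+1$. Let $\mathcal H$ be the space of polynomials of degree at most $k$, with pointwise norm $|p(z)|(1+|z|^2)^{-k/2}$ and the associated $L^2(\sigma)$ norm. An instanton is an element $s\in\mathcal H^N$, up to a scalar factor. Put
$$
\psi=\log|s|^2,\qquad E(s)=\frac1{8\pi}\int|\nabla\psi|^2-\kappa\int\psi\,\sigma .
$$
By Appendix A,
$$
Z_k=\Big[e^{-1}\Big(\frac N\pi\Big)^N(2k)^{N/2}\Big]^ke^{o(k)}\,I_N,\qquad I_N=\int_{1\le\|s\|^2\le e}e^{NE(s)}\,ds . \tag{28}
$$
The measure $e^{NE}ds$ is scale invariant. So the shell in (28) may be replaced by any other region which cuts each ray in an interval of the same logarithmic length.

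If $\|s\|=1$, then $E(s)\ge0$ by Jensen's inequality. Hence $I_N\ge\pi^{N\kappa}/\Gamma(N\kappa)$. Stirling's formula now gives the lower bound in (27).

For the upper bound we remove one component at a time. Associate with $s$ the Hermitian form
$$
H_s(p)=\frac1k\int\frac{|p|^2}{|s|^2}\,q,\qquad p\in\mathcal H .
$$
We need the inequality
$$
E(s)\le\log\det H_s , \tag{29}
$$
where the determinant is taken in an orthonormal basis of $\mathcal H$. It follows from [15, Theorem 2]. Since $q$ may have zeros, we recall the argument.

The functional $\mathcal J(\psi)=(8\pi k)^{-1}\int|\nabla\psi|^2-\int\psi\,\sigma$ is convex, with gradient $-q/k$, and $E\le\kappa\mathcal J$. Let $e_j$ be an orthonormal basis which diagonalises $H_s$, with eigenvalues $e^{t_j}$. Put
$$
\psi_r=\log\Big(\kappa^{-1}\sum_je^{-rt_j}|e_j|^2\Big).
$$
Then $\psi_0=0$ by rotational symmetry, and $\int e^{\psi_1-\psi}q=k$. Convexity and Jensen's inequality give $\mathcal J(\psi)\le\mathcal J(\psi_1)$.

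Let $q_r$ be the charge density belonging to $\psi_r$. The function $\psi_{{\rm Re}\,\zeta}(z)+k\log(1+|z|^2)$ is plurisubharmonic in $(\zeta,z)$, which means that $4\pi q_r\ddot\psi_r\ge|\nabla\dot\psi_r|^2$. Hence $\mathcal J(\psi_r)$ is concave in $r$. Its derivative at $r=0$ is $\kappa^{-1}\sum t_j$. This proves (29).

Now let $N\ge4$. Write $s=(s',p)$ with $s'\in\mathcal H^{N-1}$, and define
$$
G(s)=e^{(N-1)E(s')}\,\det H_{s'}\;e^{-\kappa(N-3)H_{s'}(p)} .
$$
The measure $G\,ds$ is also scale invariant. On the region $1\le\|s'\|^2\le e$ the integral over $p$ is Gaussian, and it cancels the determinant. So the integral of $G$ over the shell is $I_{N-1}\,[\pi/\kappa(N-3)]^\kappa$.

We compare $G$ with $e^{NE}$ by averaging over $U(N)$. Fix a point of the sphere. Let $t$ and $t'$ be the squared moduli of the last components of two randomly rotated orthonormal vectors: $s/|s|$, and the unit vector normal to it in the direction of the derivative of $s$. Then
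$$
\frac{|s'|^2}{|s|^2}=1-t,\qquad q_{s'}=\frac{1-t-t'}{(1-t)^2}\,q_s .
$$
Here $t$ has density $(N-1)(1-t)^{N-2}$, and the conditional mean of $t'$ is $(1-t)/(N-1)$. It follows that
$$
\overline{\log(1-t)}=-\frac1{N-1},\qquad \overline{H_{s'}(p)}=(N-2)\int_0^1t(1-t)^{N-4}dt=\frac1{N-3}.
$$
Since $E$ is convex in $\psi$, the first identity gives $\overline{E(s')}\ge E(s)+\kappa/(N-1)$. By (29) and Jensen's inequality,
$$
\overline G\ge\exp\big(N\,\overline{E(s')}-\kappa\big)\ge e^{NE(s)} .
$$
Integrating over the shell, we obtain
$$
I_N\le\Big(\frac{\pi}{\kappa(N-3)}\Big)^{\kappa}I_{N-1}. \tag{30}
$$

Finally, (11) and (28) give $I_3\le(C/k)^{3k}$. Iterating (30) and substituting in (28), we find
$$
\Big(\frac{\rho_N}{2e}\Big)^{N/2}\le C\,\frac{(N/e)^N}{(N-3)!}\le CN^3 .
$$
This completes the proof of Theorem 3.

## 7 Conclusion

We have shown that, for every $N\ge3$, the exact one-loop instanton gas is an extensive system. Its density is $\rho_N\Lambda^2$, its macroscopic charge fluctuations are given by (13), and it gives an area law for fractional charges. The density tends to $2e\Lambda^2$ as $N\to\infty$.

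The first two theorems rest on (3). In that formula the whole effect of the determinant and of the zero modes is a one-body measure, a curvature term and the positive local energy $U$. Positivity allows the gas to be cut into pieces. Cauchy's formula allows each piece to be screened at a cost much smaller than its area.

The results concern the pure instanton gas, and not the full sigma model, which also contains anti-instantons and higher loops. The area law has been proved for loops which are dilated together with the sphere, and as an upper bound. We have not found the exact string tension, nor proved exponential decay of local correlations. Formula (3) seems a natural starting point for both questions.

## Appendix A: Evaluation of the determinant

The determinant is that of [4,5]. We derive it again here because we need the dependence of its normalisation on $k$ and $N$. We then change to poles and residues.

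Let $\mathcal E$ be a Hermitian holomorphic bundle on the sphere with $H^1(\mathcal E)=0$. Let $\mathfrak m(\mathcal E)$ be the $L^2$ Lebesgue measure on $H^0(\mathcal E)$ divided by $\det'$ of the $\bar\partial$-Laplacian. This is the Quillen metric. The anomaly formulae of Bismut, Gillet and Soulé [17] give the following three statements.

(a) Replacing $g$ by $e^\xi g$ multiplies $\mathfrak m(\mathcal E)$ by $\exp(\frac12\int\xi\,c_1(\mathcal E))$, where $c_1$ is the Chern form, and by a factor depending only on $g$, $\xi$ and the rank.

(b) For $\mathcal O(k)$ on the round sphere, multiplying the standard fibre metric by $e^{-\psi}$ multiplies $\mathfrak m$ by $e^E$, with $E$ as in section 6.

(c) For a short exact sequence, $\mathfrak m$ of the middle term is the product of the other two and of $\exp\int{\rm Td}\wedge\widetilde{\rm ch}$. Here $\widetilde{\rm ch}$ is the Bott–Chern class of the sequence, with the appropriate sign convention. It is compatible with pull-back.

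The pull-back of the tangent bundle has Chern form $Nq\,d^2z$, so (a) gives (4).

Now take the round metric of area one. The Laplacian on $\mathcal O(k)$ has non-zero eigenvalues $4\pi j(j+\kappa)$, $j\ge1$, with multiplicities $2j+\kappa$. Its determinant is known [18] to be
$$
D_k=\text{const}\cdot(4\pi)^{-\kappa/2}e^{\kappa^2/2}G_k,\qquad G_k=\prod_{j=1}^\kappa j^{\kappa-2j}. \tag{A.1}
$$
The number $G_k$ is also the Gram determinant of $1,z,\dots,z^k$ in $\mathcal H$. The Euler–Maclaurin formula gives $\log D_k=-\frac k2\log 2k+O(\log k)$.

Apply (b) and (c) to the pull-back of the Euler sequence,
$$
0\to\mathcal O\to\mathcal O(k)^N\to f^*T\mathbb{CP}^{N-1}\to0 .
$$
The Bott–Chern form can be chosen $U(N)$ invariant. In degrees zero and two it is then a constant plus a multiple of the Fubini–Study form. Therefore, for some constants $\alpha_0$ and $\alpha_1$,
$$
\frac{d\mathrm{vol}}{\det{}'L_f}=\alpha_0\,\alpha_1^k\,D_k^{-N}e^{NE(s)}\,\frac{ds}{d^2t/|t|^2}, \tag{A.2}
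$$
where we divide by the invariant measure of the group $s\mapsto ts$.

The case $k=0$ gives $\alpha_0=D_0$. For $k=1$ take $s=(1,z,0,\dots,0)$, for which $\psi=0$. The pulled-back tangent bundle is $\mathcal O(2)\oplus\mathcal O(1)^{N-2}$, so $\det'L_f=D_2D_1^{N-2}$. The three zero modes in $\mathcal O(2)$ come from $Xs$, with $X$ a traceless $2\times2$ matrix. Projecting them pointwise orthogonally to $s$ multiplies their squared norms by $2/3$. The other zero modes are unaffected. Hence
$$
\alpha_1=\Big(\frac23\Big)^3\frac{D_1^2}{D_0D_2}=e^{-1}.
$$
This proves (28).

To obtain (3), represent $s$ by the polynomials $p=p_0\,(1,f)$ with $p_0=\prod(z-x_i)$. Let $\Delta=\prod_{i<j}(x_i-x_j)$. Passing from the coefficients of $p_0$ to its zeros gives the Jacobian $|\Delta|^2/k!$. Passing from the coefficients of any other component to the corresponding components of $b$ and the $c_i$ gives $|\Delta|^2$. So the last factor in (A.2) is
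$$
\frac{G_k^N}{k!}\,|\Delta|^{2N}\,d^{2d}b\prod_id^2x_i\,d^{2d}c_i . \tag{A.3}
$$

Put $\Phi=\log\sum_a|p_a(z)|^2=u+\log|p_0(z)|^2$ and $\ell=\log(1+|z|^2)$, so that $\psi=\Phi-k\ell$. These functions are logarithmic potentials:
$$
\Phi(z)=u(\infty)+\int\log|z-\zeta|^2q(\zeta)\,d^2\zeta,\qquad \ell(z)=\int\log|z-\zeta|^2\sigma(d\zeta).
$$
Also $\int\ell\,\sigma=1$. It follows that
$$
\int\Phi\,\sigma=u(\infty)+\int\ell q=\sum_i\ell(x_i)+\int u\,\sigma,
$$
$$
\int\Phi q=U+\sum_i\big(\Phi(x_i)-u(\infty)\big),\qquad \sum_i\Phi(x_i)=2\sum_i\log|c_i|+4\log|\Delta| .
$$
Integration by parts gives $E=-\frac12\int\psi q-(\frac k2+1)\int\psi\,\sigma$. Substituting the identities above,
$$
E=\frac{\kappa^2-1}2-2\log|\Delta|-\sum_i\big(\log|c_i|+\ell(x_i)\big)-\frac U2-\int u\,\sigma . \tag{A.4}
$$

When (A.1), (A.3) and (A.4) are inserted in (A.2), the factors $|\Delta|$, $G_k$ and $e^{\kappa^2/2}$ all cancel. For the round metric $e^{-N\ell}=\pi^{N/2}e^{N\varphi/2}$ and $K\,dA=4\pi\sigma$. The constant per pole in (1) is thus $e^{-1}(N/\pi)^N(2\pi)^N$. The overall constant is fixed by $\int(1+|b|^2)^{-N}d^{2d}b=\pi^d/d!$. This is (3) for the round metric.

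The general case follows from (4) and (6), since $K\,dA$ changes by $-\frac12\nabla^2\xi\,d^2z$ when $g$ is replaced by $e^\xi g$.

## Appendix B: Two results on sums of poles

We first discretise the integral (15). Put $l=1/M$, and divide the contours into $O(M)$ arcs of length at most $l/16$. Let $\zeta_0$ be a point of one arc, and let $G_0$ be the contribution of that arc.

The function $G_0$ is holomorphic for $|z-\zeta_0|>l/16$ and vanishes at infinity. It is bounded by $k^5$ for $|z-\zeta_0|\ge l/8$. For $|z-\zeta_0|\ge l$, Cauchy's formula expresses $G_0(z)$ as the mean of
$$
\frac{(\zeta-\zeta_0)\,G_0(\zeta)}{z-\zeta}
$$
over the circle $|\zeta-\zeta_0|=l/4$.

As a function of $\zeta$, this expression is holomorphic on the annulus $l/8\le|\zeta-\zeta_0|\le l/2$. There it and its $z$-derivative are bounded by $CMk^5$. Replacing the mean by the average over $p$ equally spaced points therefore causes an error $O(Mk^52^{-p})$, in both $G_0$ and $G_0'$. Taking $p=\lceil100\log k\rceil$ and summing over the arcs gives the function $R$ used in section 4.

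Secondly, we prove that (23) can be achieved by a choice of signs. We use the Beck–Fiala theorem [13]: if finitely many real vectors each have $\ell^1$ norm at most $1$, then some signed sum of them has all its coordinates at most $2$ in modulus. Since there are finitely many choices of sign, countably many coordinates are allowed.

Rescale so that $L=1$. Let $\Pi$ run over the dyadic squares of side $2^a$, $a\ge0$, and let $z_\Pi$ be the centre of $\Pi$. To the pole $(x_i,c_i)$ attach the vector with coordinates
$$
2^{-a/2}\,1_\Pi(x_i)\,c_i\Big(\frac{x_i-z_\Pi}{2^a}\Big)^m,
$$
indexed by $\Pi$, by $m\ge0$, and by the real and imaginary parts of the components. Its $\ell^1$ norm is at most $C\epsilon$. So we can choose signs such that, for all $\Pi$ and $m$,
$$
\Big|\sum_{x_i\in\Pi}\pm c_i(x_i-z_\Pi)^m\Big|\le C\epsilon\,2^{a/2+am}.
$$
By the multipole expansion, the poles in $\Pi$ then contribute at most $C\epsilon2^{-a/2}$ to $w(z)$ whenever $|z-z_\Pi|\ge2^{a+1}$.

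Let $\Omega_a$ be the $5\times5$ array of dyadic squares of side $2^a$ centred on the one containing $z$. The poles in $\Omega_0$ give the first term of (23). The set $\Omega_{a+1}\setminus\Omega_a$ consists of $75$ squares of side $2^a$, to each of which the estimate above applies. It contains no inserted poles unless $2^a\ge{\rm dist}(z,S)/10$. Summing over $a$ gives the second term of (23).
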